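\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Steady states of a degenerate parabolic equation]{Classification of steady states for a degenerate parabolic equation with gradient source in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All steady states of $\partial_t u-\Delta_p u=|\nabla u|^q$, $0\le q<p-1$, with homogeneous Dirichlet boundary conditions are classified in an arbitrary bounded domain which is regular for the Dirichlet problem. Each compact set $E$ determines exactly one steady state which is not locally constant at any point of $E$ and all of whose summits meet $E$, and every steady state arises in this way. The dimension of the set of steady states is shown to equal the largest possible number of summits. In two or more space dimensions it can be any positive integer or infinite, in contrast with the one-parameter families known for intervals and balls. The proofs combine a description of the contact points between viscosity subsolutions and supersolutions with Perron's method.
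\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Let $\Omega$ be a bounded domain of $\RR^N$ and $\Delta_p u:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. The dynamics of
\begin{equation}\label{a0}
\partial_t u-\Delta_p u=|\nabla u|^q \;\;\mbox{ in }\; (0,\infty)\times\Omega\,,\qquad u=0 \;\;\mbox{ on }\; (0,\infty)\times\partial\Omega\,,
\end{equation}
changes at $q=p-1$, and the change is already visible in the stationary problem
\begin{equation}\label{a1}
-\Delta_p w=|\nabla w|^q \;\;\mbox{ in }\;\Omega\,,\qquad w=0\;\;\mbox{ on }\;\partial\Omega\,.
\end{equation}
If $p\ge2$ and $q\ge p-1$, then \eqref{a1} has only the trivial solution \cite{BB01}. For $p>2$, Lauren\c cot and Stinner \cite{LS12} have shown that the nonnegative solutions to \eqref{a0} (small ones if $q>p$) then decay like a separate variables solution.

If $q<p-1$, the comparison principle for \eqref{a1} breaks down and non-zero steady states appear \cite{BDD92}. They have been determined in an interval by Lauren\c cot \cite{Lau07} and Stinner \cite{Sti10}, and in the unit ball, among radially symmetric and non-increasing functions, by Barles, Lauren\c cot, and Stinner \cite{BLS10}. In both cases the problem reduces to an ordinary differential equation. The outcome is an ordered family $(W_\vartheta)_{\vartheta\in[0,1]}$, where $W_\vartheta$ is constant for $|x|\le\vartheta$ and radially decreasing for $|x|>\vartheta$. For a general domain, a classification is described as seemingly out of reach in \cite{BLS10} and is listed as an unsolved problem in \cite{LS12}.

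The aim of this paper is to solve this problem. We assume throughout that
\begin{equation}\label{a2}
p>1\,,\qquad 0\le q<p-1\,,
\end{equation}
and that $\Omega$ is \emph{regular}, meaning that the weak solution $\psi\in W_0^{1,p}(\Omega)$ to $-\Delta_p\psi=1$ belongs to $C_0(\bar\Omega):=\{z\in C(\bar\Omega)\,:\,z=0\mbox{ on }\partial\Omega\}$. This holds under the Wiener condition \cite{GZ77}, in particular if there is an exterior cone at each boundary point. No symmetry, convexity, or smoothness is required. Three facts are established.
\begin{description}
\item[(a)] Problem \eqref{a1} becomes well-posed once a compact set $E$ is prescribed, which the flat parts of the solution must avoid and its summits must meet. This produces all steady states, see Theorem~\ref{tha1}.
\item[(b)] The number of parameters on which the steady states depend is the largest number of summits that a steady state can have, see Theorem~\ref{tha2}.
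\item[(c)] If $N\ge2$, this number can be any positive integer or infinite. The one-parameter picture of \cite{BLS10,Lau07,Sti10} is thus false in general, see Theorem~\ref{tha3}.
\end{description}

As in \cite{BLS10,LS12}, we work with viscosity solutions \cite{CIL92}.

\begin{definition}\label{defa1}
Let $O\subset\RR^N$ be open. A function $u\in C(O)$ is a subsolution (resp. supersolution) in $O$ if $-\Delta_p\phi(x)\le|\nabla\phi(x)|^q$ (resp. $\ge$) whenever $\phi\in C^2(O)$, $u-\phi$ has a local maximum (resp. minimum) at $x\in O$, and $\nabla\phi(x)\ne0$. A steady state is a function in $C_0(\bar\Omega)$ which is both a subsolution and a supersolution in $\Omega$. The set of steady states is denoted by $\cS$.
\end{definition}

For $p\ge2$ and $q>0$ this is the usual notion, see Remark~\ref{reb0}. For $p<2$ it follows the convention of \cite{JLM01}. For $q=0$ the equation reads $-\Delta_p w=1$ in $\{\nabla w\ne0\}$, a problem with patches of zero gradient of the kind which arises in superconductivity \cite{CS02,CSS04}. Steady states are nonnegative by Lemma~\ref{leb1} below.

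\begin{definition}\label{defa2}
The \emph{flat set} $\cF(u)$ of a function $u$ defined in an open set is the set of points near which $u$ is constant. A \emph{summit} of a nonnegative continuous function $u$ with compact support is a connected component of $\{u\ge c\}$, for some $c>0$, on which $u\equiv c$.
\end{definition}

The flat set is open, and the summits are pairwise disjoint compact sets. A summit may be a single point or a plateau. Our main result is the following.

\begin{theorem}\label{tha1}
Assume \eqref{a2} and let $\Omega$ be a bounded regular domain.
\begin{itemize}
\item[(i)] For each compact set $E\subset\bar\Omega$, there is a unique steady state $w=w_E$ such that
\begin{gather}
E\cap\cF(w)=\emptyset\,,\label{a3}\\
\mbox{every summit of $w$ meets $E$.}\label{a4}
\end{gather}
It is the smallest steady state satisfying \eqref{a3} and the largest one satisfying \eqref{a4}.
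\item[(ii)] Every steady state $w$ is of the form $w_E$. One may take $E=\bar\Omega\setminus\cF(w)$, or the closure of a set made of one boundary point of each summit of $w$.
\item[(iii)] If $E\subset E'$, then $w_E\le w_{E'}$. For any non-empty compact sets $E,E'\subset\bar\Omega$,
\begin{equation}\label{a5}
\|w_E-w_{E'}\|_\infty\le\omega\left(d_H(E,E')\right)\,.
\end{equation}
Here $d_H$ is the Hausdorff distance, $w^*:=w_{\bar\Omega}$, and
\begin{equation}\label{a6}
\omega(\e):=\max\{w^*(x)\,:\,x\in\bar\Omega\,,\ d(x,\partial\Omega)\le\e\}\,.
\end{equation}
\end{itemize}
\end{theorem}

Clearly $\omega(\e)\to0$ as $\e\to0$, and $\omega(\e)\le L\e$ if $\partial\Omega$ is $C^2$. By Theorem~\ref{tha1}, a steady state is determined by its flat set, and the maximal steady state $w^*$ is the only one with no flat part. A steady state with $n$ summits is determined by $n$ points of $\Omega$, without any knowledge of its values. In the unit ball, $W_\vartheta$ satisfies \eqref{a3}--\eqref{a4} for $\vartheta=d(0,E)$, so that the list of \cite{BLS10} is complete.

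When $E$ is a single point, we obtain the counterpart of the family $(W_\vartheta)$ in a general domain. The interval of parameters is replaced by the tree formed by the components of the superlevel sets of one function.

\begin{corollary}\label{coa1}
For $y\in\bar\Omega$, set $w_y:=w_{\{y\}}$ and $\Theta(y):=\|w_y\|_\infty$. Then $\Theta\in C_0(\bar\Omega)$ and $\Theta>0$ in $\Omega$. For $y\in\Omega$, $w_y$ is the only steady state which has exactly one summit and has $y$ on the boundary of that summit. This summit is the connected component of $\{\Theta\ge\Theta(y)\}$ containing $y$.

Consequently, the steady states with one summit are in one-to-one correspondence with the connected components of the sets $\{\Theta\ge c\}$, $c>0$, and the boundaries of their summits form a partition of $\Omega$.
\end{corollary}

We next count the parameters. We endow $\cS$ with the $L^\infty$-distance and define
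$$
k(\Omega):=\sup_{w\in\cS}\ \#\{\mbox{summits of }w\}\in\{1,2,\dots\}\cup\{\infty\}\,.
$$

\begin{theorem}\label{tha2}
Under the assumptions of Theorem~\ref{tha1}, $\cS$ is compact and contractible. Its topological dimension and its Hausdorff dimension are both equal to $k(\Omega)$.

If $k(\Omega)=1$, then $\cS$ is totally ordered and $w\mapsto\|w\|_\infty$ is an isometry from $\cS$ onto $[0,\|w^*\|_\infty]$. If $k(\Omega)\ge2$, then $\cS$ is not totally ordered and steady states are not determined by their maximum.
\end{theorem}

Finally, let $N\ge2$ and consider a domain of revolution
\begin{equation}\label{a7}
\Omega=\{(x',x_N)\in\RR^{N-1}\times(0,\ell)\,:\,|x'|<g(x_N)\}\,,
\end{equation}
where $g\in C([0,\ell])$ is positive in $(0,\ell)$ and vanishes at $0$ and $\ell$. We say that $\Omega$ has \emph{$n$ bulges} if there are points $0=a_0<\hat a_1<a_1<\dots<\hat a_n<a_n=\ell$ such that $g$ is strictly increasing on each $[a_{i-1},\hat a_i]$ and strictly decreasing on each $[\hat a_i,a_i]$.

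\begin{theorem}\label{tha3}
Assume \eqref{a2} and $N\ge2$.
\begin{itemize}
\item[(i)] If $\Omega$ is a regular domain of revolution with $n$ bulges, then $k(\Omega)\le n$.
\item[(ii)] For each integer $n\ge1$, there is a domain of revolution with $C^\infty$ boundary such that $k(\Omega)=n$.
\item[(iii)] There is a regular domain of revolution, whose boundary is $C^\infty$ except at one point, such that $k(\Omega)=\infty$.
\end{itemize}
\end{theorem}

We do not know whether $k(\Omega)$ is finite for every smooth domain. The convergence of the solutions to \eqref{a0} as $t\to\infty$ is a separate question which is not addressed here.

The starting point of the proofs is an idea of Barles and Busca \cite{BB01}, see also \cite{AS10}: one compares a subsolution with the translates of a supersolution, and finds local extrema when the gradients at the contact points vanish. In Section~\ref{sec:acl} we use it to show that the comparison principle can only fail along a whole summit of the subsolution lying inside the flat set of the supersolution. Conditions \eqref{a3} and \eqref{a4} are designed to exclude this. The summits thus play a role similar to that of the Aubry set for first order equations \cite{FS05}, except that they depend on the solution. In Section~\ref{sec:wp} we show that Perron's method creates no flat part, which gives existence. Theorems~\ref{tha2} and~\ref{tha3} are proved in Sections~\ref{sec:dim} and~\ref{sec:rev}.

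\medskip

The following notation is used throughout. For $\xi\in\RR^N\setminus\{0\}$ and a symmetric matrix $X$,
$$
F_0(\xi,X):=-|\xi|^{p-2}\,\mathrm{tr}(X)-(p-2)\,|\xi|^{p-4}\,\langle X\xi,\xi\rangle\,,
$$
which is non-increasing in $X$. We denote by $\cU$ the set of nonnegative subsolutions in $\Omega$ belonging to $C_0(\bar\Omega)$, and by $\cV$ the set of nonnegative supersolutions in $\Omega$ belonging to $C(\bar\Omega)$. Functions in $C_0(\bar\Omega)$ are extended by zero to $\RR^N$.

\section{A comparison lemma}\label{sec:acl}

\subsection{Preliminaries}

Constants are solutions. Subsolutions and supersolutions are preserved by isometries of $\RR^N$ and by addition of constants. We also use three elementary properties.
\begin{itemize}
\item[(P1)] If $u$ is a subsolution and $\lambda\in(0,1)$, then $\lambda u$ satisfies $F_0(\nabla(\lambda u),D^2(\lambda u))\le\lambda^{p-1-q}|\nabla(\lambda u)|^q$ in the sense of Definition~\ref{defa1}. In particular, it is a subsolution.
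\item[(P2)] A supremum of subsolutions is a subsolution if it is finite and continuous, and likewise for an infimum of supersolutions. The proof of \cite[Lemma~4.2]{CIL92} applies, since $\nabla\phi\ne0$ is an open condition.
\item[(P3)] If $u$ is a subsolution and $\tilde u\ge u$ is continuous and is a subsolution in $\{\tilde u>u\}$, then $\tilde u$ is a subsolution. Indeed, a function touching $\tilde u$ from above at a point of $\{\tilde u=u\}$ also touches $u$. The symmetric statement holds for supersolutions.
\end{itemize}
By (P3), the elements of $\cU$ are subsolutions in $\RR^N$. Next, for $y\in\RR^N$ and $r>0$, let
$$
\beta_{y,r}(x):=\kappa\left(r^\alpha-|x-y|^\alpha\right)_+\,,
$$
where
$$
\alpha:=\frac{p-q}{p-1-q}>1\,,\qquad \kappa:=\frac1\alpha\left(N-1+\frac{p-1}{p-1-q}\right)^{-1/(p-1-q)}\,.
$$
This function is a classical solution for $0<|x-y|<r$ and has zero gradient at $y$. It is therefore a subsolution in $\RR^N$ by (P3). Its only summit is $\{y\}$.

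\begin{remark}\label{reb0}
Let $q>0$. If $p>2$, test functions with zero gradient impose no condition in the usual definition of viscosity solutions. If $p=2$, the condition they impose follows from Definition~\ref{defa1} by an argument from \cite{IS13}. Indeed, if it fails for a subsolution $u$, we may assume that $u-\phi$ has a strict local maximum at $0$, with $\phi(x)=\langle Ax,x\rangle/2$ and $\mathrm{tr}(A)<0$. Let $e$ be a unit eigenvector of $A$ with negative eigenvalue. As $\delta\to0$, the function $u-\phi+\delta|x\cdot e|$ has local maximum points $x_\delta\to0$. Choose $\sigma=\pm1$ with $\sigma x_\delta\cdot e=|x_\delta\cdot e|$. Then $\phi-\delta\sigma x\cdot e$ touches $u$ from above at $x_\delta$, up to a constant, with a non-zero gradient $\xi_\delta\to0$. Hence $0<-\mathrm{tr}(A)\le|\xi_\delta|^q\to0$, a contradiction. Supersolutions are treated in the same way.
\end{remark}

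We recall the strong minimum principle, with Hopf's proof.

\begin{lemma}\label{leb1}
A supersolution which attains its minimum in a connected open set $O$ is constant in $O$.
\end{lemma}

\begin{proof}
Let $v$ be the supersolution and $\mu$ its minimum. If $v\not\equiv\mu$, there is $z\in O$ such that $R:=d(z,\{v=\mu\})>0$ and $\bar B(z,2R)\subset O$. For $\Lambda$ large, $\phi(x):=e^{-\Lambda|x-z|^2}$ satisfies $\nabla\phi\ne0$ and $\Delta_p\phi>0$ in the annulus $\{R/2\le|x-z|\le2R\}$. For $\eta>0$ small, $v-\eta\phi>\mu-\eta e^{-\Lambda R^2}$ on the boundary of this annulus, with equality at some point of the sphere $\{|x-z|=R\}$. Thus $v-\eta\phi$ has an interior minimum, which contradicts Definition~\ref{defa1}.
\end{proof}

\subsection{Contact points}

Let $O$ be a bounded open set, and let $u,v\in C(\bar O)$ be respectively a subsolution and a supersolution in $O$. For $\e>0$, we set
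\begin{align*}
m&:=\max_{\bar O}\,(u-v)\,,\\
m_\e&:=\max\left\{u(x)-v(y)\,:\,x,y\in\bar O\,,\ |x-y|\le\e\,,\ \{x,y\}\cap\partial O\ne\emptyset\right\}\,.
\end{align*}

\begin{lemma}\label{leb2}
For all $x,y\in\bar O$ with $|x-y|<\e$, we have $u(x)-v(y)\le\max\{m,m_\e\}$.
\end{lemma}

\begin{proof}
Let $\lambda\in(0,1)$ and $\eta>0$. The function
$$
\Phi(x,y):=\lambda u(x)-v(y)-\frac{\eta}{\e^2-|x-y|^2}\,,\qquad x,y\in\bar O\,,\quad|x-y|<\e\,,
$$
attains its maximum at some point $(\bar x,\bar y)$. Assume that $\bar x,\bar y\in O$ and $\bar x\ne\bar y$. Then $\xi:=2\eta(\bar x-\bar y)/(\e^2-|\bar x-\bar y|^2)^2$ is non-zero. The penalization depends only on $x-y$, so that \cite[Theorem~3.2]{CIL92} provides symmetric matrices $X\le Y$ with $(\xi,X)\in\bar J^{2,+}(\lambda u)(\bar x)$ and $(\xi,Y)\in\bar J^{2,-}v(\bar y)$. By (P1),
$$
|\xi|^q\le F_0(\xi,Y)\le F_0(\xi,X)\le\lambda^{p-1-q}\,|\xi|^q\,,
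$$
which is impossible since $q<p-1$. Therefore either $\bar x=\bar y$ or one of these points lies on $\partial O$, and $\Phi\le\max\{m,m_\e\}+(1-\lambda)\|u\|_\infty$. We conclude by letting $\eta\to0$ and $\lambda\to1$.
\end{proof}

The next result replaces the comparison principle in all that follows.

\begin{proposition}\label{prb3}
Assume in addition that $u$ is a nonnegative compactly supported subsolution in $\RR^N$, that $v\ge0$, that $u\le v$ on $\partial O$, and that $m>0$. Set $K:=\{x\in\bar O\,:\,u(x)-v(x)=m\}$.
\begin{itemize}
\item[(i)] If $m_\e<m$ and $y\in K$, then $B(y,\e)\subset O$ and $v$ is constant in $B(y,\e)$.
\item[(ii)] Each point of $K$ belongs to a summit of $u$ which is contained in $K\cap\cF(v)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $y\in K\subset O$ and $\varrho:=\min\{\e,d(y,\partial O)\}$. By Lemma~\ref{leb2}, $v(x)\ge u(y)-m=v(y)$ for $x\in B(y,\varrho)$. Hence $v$ is constant in this ball by Lemma~\ref{leb1}. If $\varrho<\e$, there is $x\in\partial O$ with $|x-y|=\varrho$, and then $m=u(y)-v(x)\le m_\e$, a contradiction. This proves~(i).

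Since $u\le v$ on $\partial O$, we have $m_\e<m$ for $\e$ small, and we fix such an $\e$. It follows from (i) that
\begin{equation}\label{b1}
v\equiv v(y)\quad\mbox{and}\quad u\le v+m=u(y)\quad\mbox{in }B(y,\e)\,,\qquad y\in K\,.
\end{equation}
Let $y_0\in K$ and $c:=u(y_0)\ge m>0$, and let $C$ be the component of $\{u\ge c\}$ containing $y_0$. The set $\{y\in C\cap K\,:\,u(y)=c\}$ is non-empty and closed, and it is open in $C$ by \eqref{b1}. It thus coincides with $C$, so that $C$ is a summit contained in $K$. Finally, $K\subset\cF(v)$ by~(i).
\end{proof}

As a first consequence, a supersolution cannot be almost flat without being flat.

\begin{corollary}\label{cob4}
Let $v\in C(\bar B(y,r))$ be a supersolution in $B(y,r)$ with $y\notin\cF(v)$. Then
$$
v\ge\min_{\bar B(y,r)}v+\beta_{y,r}\quad\mbox{in }\;\bar B(y,r)\,.
$$
\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{prb3}, applied in $B(y,r)$ to $\beta_{y,r}$ and $v-\min v$, shows that the only summit $\{y\}$ of $\beta_{y,r}$ lies in $\cF(v)$.
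\end{proof}

The regularity of $\Omega$ is used only in the next lemma.

\begin{lemma}\label{leb5}
There is $\Psi\in\cV\cap C_0(\bar\Omega)$ such that $\cF(\Psi)=\emptyset$ and $u\le\Psi$ for all $u\in\cU$.
\end{lemma}

\begin{proof}
The function $\psi$ is nonnegative, belongs to $C^1(\Omega)$ by \cite{DB83,To84}, and is smooth where $\nabla\psi\ne0$. It is not constant in any ball. Set $\Psi:=A(1-e^{-\psi})$, with $A$ so large that $a:=Ae^{-\psi}$ satisfies $a^{p-1-q}\min\{1,p-1\}\ge1$ in $\Omega$. Where $\nabla\psi\ne0$,
$$
-\Delta_p\Psi=a^{p-1}\left(1+(p-1)|\nabla\psi|^p\right)\ge a^q\left(1+|\nabla\psi|^p\right)\ge|\nabla\Psi|^q\,.
$$
Hence $\Psi\in\cV$ and $\cF(\Psi)=\emptyset$. The last assertion follows from Proposition~\ref{prb3}~(ii).
\end{proof}

If $\partial\Omega$ is $C^2$, the usual exterior sphere barrier shows that $\psi$, and thus $\Psi$, is bounded by a multiple of $d(\cdot,\partial\Omega)$. This gives the linear bound on $\omega$ stated in the Introduction.

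\section{Well-posedness and classification}\label{sec:wp}

We first associate a steady state to each supersolution (Section~\ref{sec:per}). We then obtain $w_E$ as the smallest steady state satisfying \eqref{a3}, and deduce \eqref{a4} from the fact that a summit which misses $E$ could be lowered (Section~\ref{sec:cl}). Corollary~\ref{coa1} is proved in Section~\ref{sec:one}.

\subsection{Perron's method}\label{sec:per}

For $v\in\cV$, we define
$$
Pv:=\sup\{u\in\cU\,:\,u\le v\mbox{ in }\bar\Omega\}\,.
$$

\begin{proposition}\label{prc1}
For $v,v'\in\cV$, we have $Pv\in\cS$,
\begin{equation}\label{c1}
\cF(Pv)\subset\cF(v)\,,\qquad\mbox{and}\qquad\|Pv-Pv'\|_\infty\le\|v-v'\|_\infty\,.
\end{equation}
\end{proposition}

\begin{proof}
Set $w:=Pv$. The function $v_1:=\min\{v,\Psi\}$ belongs to $C_0(\bar\Omega)$ and so has a modulus of continuity $\omega_1$ in $\RR^N$. If $u\in\cU$ and $u\le v$, then $u\le v_1$ by Lemma~\ref{leb5}. For $h\in\RR^N$, the function $(u(\cdot+h)-\omega_1(|h|))_+$ is then a subsolution lying below $v_1$. It thus belongs to $\cU$ and lies below $w$. Therefore $w(\cdot+h)-\omega_1(|h|)\le w$, so that $w$ is continuous. Since $0\le w\le v_1$, we have $w\in\cU$ by (P2).

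Assume that $w$ is not a supersolution. Then some $\phi\in C^2(\Omega)$ touches $w$ from below at a point $x_0\in\Omega$, with $\nabla\phi(x_0)\ne0$ and $-\Delta_p\phi(x_0)<|\nabla\phi(x_0)|^q$. We have $w(x_0)<v(x_0)$, as otherwise $\phi$ would touch $v$ from below. For $\varrho$ small, $\tilde\phi:=\phi+\varrho^4/2-|x-x_0|^4$ is a subsolution in $B(x_0,\varrho)$ which lies below $v$ in this ball and below $w$ near its boundary. Replacing $w$ by $\max\{w,\tilde\phi\}$ in the ball gives an element of $\cU$ which lies below $v$ and exceeds $w$ at $x_0$. This contradiction proves that $w\in\cS$.

Next, let $w$ be constant in $\bar B(y,r)\subset\Omega$ and assume that $y\notin\cF(v)$. Then $w+\beta_{y,r}\in\cU$ by (P3), and $w+\beta_{y,r}\le v$ by Corollary~\ref{cob4}. This again contradicts the definition of $w$, so that $\cF(w)\subset\cF(v)$.

Finally, $(Pv-\|v-v'\|_\infty)_+$ belongs to $\cU$ and lies below $v'$, hence below $Pv'$. Exchanging $v$ and $v'$ completes the proof.
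\end{proof}

By Lemma~\ref{leb5} and \eqref{c1}, the steady state $P\Psi$ is the largest element of $\cU$ and has an empty flat set. It satisfies \eqref{a3}--\eqref{a4} with $E=\bar\Omega$. We denote it by $w^*$ and define $\omega$ by \eqref{a6}. For $O=\Omega$ and $u,v\in\cS$, the bounds $0\le u,v\le w^*$ give
\begin{equation}\label{c2}
m_\e\le\omega(\e)\,.
\end{equation}
Lemma~\ref{leb2} with $u=v$ then shows that each $w\in\cS$ satisfies $|w(x)-w(y)|\le\omega(\e)$ for $|x-y|<\e$. Thus $\cS$ is equicontinuous and, by (P2),
\begin{equation}\label{c3}
\mbox{the infimum of any non-empty subset of $\cS$ belongs to $\cV$.}
\end{equation}

We also need to find summits and to cut them off.

\begin{lemma}\label{lec2}
Let $w\in\cS$.
\begin{itemize}
\item[(i)] A bounded open set $O$ such that $\max_{\bar O}w>\max_{\partial O}w$ contains a summit of $w$.
\item[(ii)] Let $C$ be a summit on which $w=c$, and let $U$ be an open set containing $C$. For $b<c$ close enough to $c$, the component $H$ of $\{w>b\}$ containing $C$ satisfies $\bar H\subset U\cap\Omega$, and $w=b$ on $\partial H$. For any $b'\ge b$, the function equal to $\min\{w,b'\}$ in $H$ and to $w$ elsewhere belongs to $\cV$.
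\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $c:=\max_{\bar O}w$ be attained at $z\in O$. The component of $\{w\ge c\}$ containing $z$ does not meet $\partial O$. It thus lies in $O$ and is a summit.

(ii) For $b\in(0,c)$, let $C_b$ be the component of $\{w\ge b\}$ containing $C$. These compact connected sets decrease as $b$ increases to $c$. Their intersection is therefore a connected subset of $\{w\ge c\}$ containing $C$, and so equals $C$. By compactness, $\bar H\subset C_b\subset U\cap\Omega$ for $b$ close to $c$. Clearly $w=b$ on $\partial H$. The truncated function is then continuous, lies below $w$, and is constant where it differs from $w$, so that (P3) applies.
\end{proof}

\subsection{The classification}\label{sec:cl}

\begin{proof}[Proof of Theorem~\ref{tha1}]
\emph{Step 1: uniqueness.} By Proposition~\ref{prb3}~(ii),
\begin{equation}\label{c4}
\mbox{if $u\in\cU$ satisfies \eqref{a4} and $v\in\cV$ satisfies \eqref{a3}, then $u\le v$.}
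\end{equation}
This gives the uniqueness and the two extremality properties in (i).

\emph{Step 2: existence.} Let $\cS_E$ be the set of steady states satisfying \eqref{a3}. It contains $w^*$, and $v:=\inf\cS_E$ belongs to $\cV$ by \eqref{c3}. Let $y\in E\cap\Omega$ and $0<r<d(y,\partial\Omega)$. By Corollary~\ref{cob4}, each $w\in\cS_E$ satisfies
$$
w(y)\ge\min_{\bar B(y,r)}w+\kappa r^\alpha\ge\min_{\bar B(y,r)}v+\kappa r^\alpha\,.
$$
Taking the infimum over $w$, we see that $v$ is not constant in $\bar B(y,r)$. Thus $v$ satisfies \eqref{a3}, and so does $Pv$ by \eqref{c1}. Since $Pv\le v$, the function $w_E:=Pv=v$ is the smallest element of $\cS_E$.

Assume that a summit $C$ of $w_E$ does not meet $E$. Lemma~\ref{lec2}~(ii), with $U=\RR^N\setminus E$ and $b'=b$, provides $\tilde v\in\cV$ which coincides with $w_E$ near $E$ and is smaller than $w_E$ on $C$. Then $P\tilde v\in\cS_E$ by \eqref{c1}, which contradicts the minimality of $w_E$. Hence $w_E$ satisfies \eqref{a4}.

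\emph{Step 3: proof of (ii).} Let $w\in\cS$. A summit $C$ of $w$ has a non-empty boundary. This boundary does not meet $\cF(w)$, because a ball centred in $C$ on which $w$ is constant is contained in $C$. Both choices of $E$ in (ii) therefore satisfy \eqref{a3}--\eqref{a4}, and $w=w_E$ by Step~1.

\emph{Step 4: proof of (iii).} The monotonicity follows from \eqref{c4}. Let $\e>d_H(E,E')$ and assume that $m:=\max(w_E-w_{E'})>\omega(\e)$. By Proposition~\ref{prb3}~(ii) and \eqref{a4}, this maximum is attained at a point $y\in E$. By \eqref{c2} and Proposition~\ref{prb3}~(i), $B(y,\e)\subset\cF(w_{E'})$. But $B(y,\e)$ meets $E'$, which contradicts \eqref{a3}. Thus $w_E-w_{E'}\le\omega(\e)$. Since $\omega$ is right-continuous, \eqref{a5} follows after exchanging $E$ and $E'$.
\end{proof}

\subsection{Steady states with one summit}\label{sec:one}

\begin{proof}[Proof of Corollary~\ref{coa1}]
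We have $w_y=0$ for $y\in\partial\Omega$, so that $\Theta\in C_0(\bar\Omega)$ by \eqref{a5}. Let $y\in\Omega$. Then $w_y\not\equiv0$ by \eqref{a3}, and $w_y$ has exactly one summit $T_y$ by \eqref{a4}. Necessarily $T_y=\{w_y=\Theta(y)\}$, and $y\in\partial T_y$ by \eqref{a3}--\eqref{a4}. The uniqueness statement follows from Theorem~\ref{tha1}~(ii).

Let $D$ be the component of $\{\Theta\ge\Theta(y)\}$ containing $y$. If $z\in T_y$, then $w_y\le w_z$ by \eqref{c4}, whence $\Theta(z)\ge\Theta(y)$. Thus $T_y\subset D$. Conversely, if $z\in D\setminus\cF(w_y)$, then $w_z\le w_y$ by \eqref{c4}, and
$$
\Theta(y)\le\Theta(z)=w_z(z)\le w_y(z)\le\Theta(y)\,.
$$
Since $w_y$ takes at most countably many values on $\cF(w_y)$, it takes at most countably many values on the connected set $D$. It is therefore constant there, and $D=T_y$.

Finally, if $c>0$ and $y$ is a boundary point of a component of $\{\Theta\ge c\}$, then $\Theta(y)=c$, so that this component is $T_y$. The last assertions follow.
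\end{proof}

\section{Dimension of the set of steady states}\label{sec:dim}

The lower bound on the dimension is obtained by lowering the summits independently of each other. The upper bound follows from the fact that the distance between two steady states can be read on their summits.

\subsection{Lowering summits}

Let $w\in\cS$ have at least $n$ summits. By Lemma~\ref{lec2}~(ii), there are levels $b_i>0$ and components $H_i$ of $\{w>b_i\}$ with pairwise disjoint closures, and points $z_i\in H_i$, such that
\begin{equation}\label{d1}
w=b_i\;\mbox{ on }\;\partial H_i\,,\qquad c_i:=w(z_i)=\max_{\bar H_i}w>b_i\,,\qquad1\le i\le n\,.
\end{equation}

\begin{lemma}\label{led1}
Let $\tau\in(0,1)$ be such that $(1-\tau)c_i>b_i$ for all $i$. For each $s\in I:=\prod_{i=1}^n[\tau b_i,\tau c_i]$, there is $w^s\in\cS$ such that $w^s(z_i)=c_i-s_i$ for all $i$, and
$$
\|w^s-w^{s'}\|_\infty=\max_{1\le i\le n}|s_i-s_i'|\,,\qquad s,s'\in I\,.
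$$
\end{lemma}

\begin{proof}
We set
$$
u^s:=\max\{(1-\tau)w,\,w-s_i\}\,,\qquad v^s:=\min\{w,\,c_i-s_i\}\qquad\mbox{in }H_i\,,
$$
and $u^s:=(1-\tau)w$, $v^s:=w$ outside the sets $H_i$. Both functions are continuous, since $b_i-s_i\le(1-\tau)b_i$ and $c_i-s_i\ge(1-\tau)c_i>b_i$. By (P1) and (P3), $u^s\in\cU$ and $v^s\in\cV$. In $H_i$, we have $(1-\tau)w\le(1-\tau)c_i\le c_i-s_i$ and $w-s_i\le c_i-s_i$. Hence $u^s\le v^s$, with equality at $z_i$. The steady state $w^s:=Pv^s$ lies between $u^s$ and $v^s$, so that $w^s(z_i)=c_i-s_i$. This gives the lower bound on $\|w^s-w^{s'}\|_\infty$, and \eqref{c1} gives the upper bound.
\end{proof}

\subsection{Raising flat parts}

\begin{lemma}\label{led2}
Let $w\in\cS$ and let $G_1,\dots,G_n$ be distinct components of $\cF(w)$. For $\delta>0$ small enough, each $G_i$ contains a summit of the steady state $P(w+\delta)$, on which $P(w+\delta)=w+\delta$. In particular, $\cF(w)$ has at most $k(\Omega)$ components if $k(\Omega)<\infty$.
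\end{lemma}

\begin{proof}
Choose $y_i\in G_i$, and write $\delta=\kappa r^\alpha$ with $r$ so small that $\bar B(y_i,r)\subset G_i$ for all $i$. Then $w+\sum_i\beta_{y_i,r}$ belongs to $\cU$ by (P3) and lies below $w+\delta$. Hence the maximum of $P(w+\delta)-w$ equals $\delta$ and is attained at each $y_i$. By Proposition~\ref{prb3}~(ii), $y_i$ belongs to a summit of $P(w+\delta)$ which is contained in $\cF(w)$ and on which this maximum is attained. Being connected, this summit lies in $G_i$.
\end{proof}

\subsection{Computation of the dimension}

\begin{proof}[Proof of Theorem~\ref{tha2}]
The non-empty compact subsets of $\bar\Omega$ form a compact space for $d_H$, and $\cS$ is a continuous image of this space by Theorem~\ref{tha1}. Hence $\cS$ is compact. By \eqref{c1}, the map $(c,w)\mapsto P(\min\{w,c\})$, $c\in[0,\|w^*\|_\infty]$, is a homotopy between the zero map and the identity of $\cS$.

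Set $k:=k(\Omega)$. By Lemma~\ref{led1}, $\cS$ contains an $n$-dimensional cube for each integer $n\le k$, so that its topological dimension is at least $k$. The topological dimension never exceeds the Hausdorff dimension \cite[Chapter~VII]{HW41}. It thus remains to bound the latter by $k$ when $k<\infty$.

Let $Z$ be a set of at most $k$ points of $\Omega$ with rational coordinates, and let $U$ be a finite union of closed balls with rational centres and radii. Both sets may be empty. We define
$$
\cS(Z,U):=\{w\in\cS\,:\,U\cap\cF(w)=\emptyset\mbox{ and every summit of $w$ meets }Z\cup U\}\,.
$$
Let $w,w'\in\cS(Z,U)$. If $\max(w-w')>0$, then by Proposition~\ref{prb3} this maximum is attained on a whole summit of $w$ contained in $\cF(w')$. This summit misses $U$ and so meets $Z$. By symmetry, $\|w-w'\|_\infty=\max_Z|w-w'|$, the maximum over the empty set being zero. Thus $\cS(Z,U)$ is isometric to a subset of $\RR^k$ with the maximum norm.

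We claim that these countably many sets cover $\cS$. Let $w\in\cS$ and let $C$ be one of its at most $k$ summits. If $C$ has interior points, we put a rational point of $C$ in $Z$. Otherwise, $C$ does not meet the closure of any component $G$ of $\cF(w)$. Indeed, $w$ is constant on the connected set $\bar G$, so that $\bar G\cap C\ne\emptyset$ would imply $G\subset C$. There are finitely many such components by Lemma~\ref{led2}. We can therefore find a rational closed ball which meets $C$ but not $\cF(w)$, and we put it in $U$. Then $w\in\cS(Z,U)$. This proves the claim, and the Hausdorff dimension of $\cS$ is at most $k$.

Assume now that $k=1$. Let $w,w'\in\cS$ with $m:=\max(w-w')>0$. By Proposition~\ref{prb3}, the only summit of $w$ lies in a component $G$ of $\cF(w')$, and $m=\|w\|_\infty-c'$, where $c'$ is the value of $w'$ in $G$. Suppose that $c'<\|w'\|_\infty$. For $\delta$ small, Lemma~\ref{led2} gives a summit of $P(w'+\delta)$ at the level $c'+\delta<\|w'\|_\infty$. Since $P(w'+\delta)\ge w'$, this steady state has a second summit, which is impossible. We have shown that
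$$
w-w'\le\left(\|w\|_\infty-\|w'\|_\infty\right)_+\,,\qquad w,w'\in\cS\,.
$$
Hence $\cS$ is totally ordered and $w\mapsto\|w\|_\infty$ is an isometry. Its range is $[0,\|w^*\|_\infty]$, as $\cS$ is connected.

If $k\ge2$, the family of Lemma~\ref{led1} with $n=2$ contains steady states which are not ordered. It is homeomorphic to a square, so that the continuous function $w\mapsto\|w\|_\infty$ cannot be injective on it.
\end{proof}

\section{Domains of revolution}\label{sec:rev}

For the upper bound in Theorem~\ref{tha3}, we first reduce to steady states whose summits have interior points. We then use moving planes \cite{GNN79} and count the nodal domains of a difference quotient, in the spirit of \cite{CC98}.

\subsection{Upper bound}

Let us call a non-zero steady state \emph{thick} if it has finitely many summits and each of them contains a ball. The next lemma holds in any regular domain.

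\begin{lemma}\label{lee1}
If some steady state has at least $n\ge1$ summits, then so does some thick steady state.
\end{lemma}

\begin{proof}
Let $w\in\cS$ satisfy \eqref{d1} and fix $0<\delta<\min_i(c_i-b_i)$. Let $\tilde w$ be the infimum of the steady states lying above $w-\delta$. By \eqref{c3}, $\tilde w\in\cV$. Since $(w-\delta)_+\le P\tilde w\le\tilde w$, we have $\tilde w=P\tilde w\in\cS$, and $w-\delta\le\tilde w\le w$. By Lemma~\ref{lec2}~(i), each $H_i$ contains a summit of $\tilde w$.

Let $C$ be any summit of $\tilde w$. If $\tilde w>w-\delta$ on $C$, Lemma~\ref{lec2}~(ii) provides $v\in\cV$ with $v\ge w-\delta$ in $\bar\Omega$ and $v<\tilde w$ on $C$. Then $Pv$ contradicts the minimality of $\tilde w$. Thus $w-\tilde w$ attains its maximum $\delta$ at a point $y\in C$. Fix $\e>0$ with $\omega(\e)<\delta$. By \eqref{c2} and Proposition~\ref{prb3}~(i), $\tilde w$ is constant in $B(y,\e)$, so that $B(y,\e)\subset C$. As $\e$ does not depend on $C$, there are finitely many summits.
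\end{proof}

\begin{lemma}\label{lee2}
In a regular domain of the form \eqref{a7}, a thick steady state $w$ depends only on $(|x'|,x_N)$ and is non-increasing with respect to $|x'|$.
\end{lemma}

\begin{proof}
Fix a unit vector $\theta$ orthogonal to $e_N$, and let $R_\mu$ be the reflection in the hyperplane $\{x\cdot\theta=\mu\}$. Set $\mu_0:=\max_C\min_{x\in C}x\cdot\theta$, where $C$ ranges over the summits of $w$. For $\mu\ge\max\{\mu_0,0\}$, the set $O_\mu:=\Omega\cap\{x\cdot\theta>\mu\}$ contains no summit of $w$. Moreover, $R_\mu O_\mu\subset\Omega$ and $w\le w\circ R_\mu$ on $\partial O_\mu$. Proposition~\ref{prb3} then gives $w\le w\circ R_\mu$ in $O_\mu$, and hence in $\{x\cdot\theta\ge\mu\}$. In particular, $w$ is non-increasing in the direction $\theta$ in the half-space $\{x\cdot\theta\ge\max\{\mu_0,0\}\}$.

Assume that $\mu_0>0$, and let $C\subset\{x\cdot\theta\ge\mu_0\}$ be a summit. Since $C$ contains a ball, there is $z\in C$ with $z\cdot\theta>\mu_0$. By the above, $w\ge w(z)$ on the segment joining $z$ to $R_{\mu_0}z$. This segment thus lies in $C$, a contradiction. Therefore $\mu_0\le0$, and the lemma follows since $\theta$ is arbitrary.
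\end{proof}

\begin{proof}[Proof of Theorem~\ref{tha3}~(i)]
By Lemma~\ref{lee1}, it suffices to show that the number $j$ of summits of a thick steady state $w$ is at most $n$. By Lemma~\ref{lee2}, each summit meets the axis $\{x'=0\}$. Between two points of the axis lying in different summits, $w$ takes a value which is smaller than its values at both points, since otherwise the lower summit would contain the other point. Hence there are $0<s_0<s_1<\dots<s_{2j}<\ell$ such that
$$
(-1)^{i+1}\left(w(0,s_i)-w(0,s_{i-1})\right)>0\,,\qquad1\le i\le2j\,.
$$
For $h>0$, set $\zeta:=w(\cdot+he_N)-w$ and $\Omega_h:=\Omega\cap(\Omega-he_N)$. We fix $h$ so small that the following three properties hold.
\begin{itemize}
\item[(1)] There are $\sigma_i\in[s_{i-1},s_i-h]$ with $(-1)^{i+1}\zeta(0,\sigma_i)>0$, $1\le i\le2j$. This follows from a telescoping sum and the continuity of $w$.
\item[(2)] $C\cap(C-he_N)\ne\emptyset$ for each summit $C$ of $w$. This is possible because $w$ is thick.
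\item[(3)] The function $\gamma(s):=g(s+h)-g(s)$ changes sign exactly $2n-1$ times in $[0,\ell-h]$. Indeed, it is positive on $[a_{i-1},\hat a_i-h]$, negative on $[\hat a_i,a_i-h]$, and strictly monotone on the intervals in between.
\end{itemize}

No component $D$ of $\{\zeta\ne0\}$ is contained in $\Omega_h$. Otherwise $w$ and $w(\cdot+he_N)$ would be two distinct solutions in $D$ which coincide on $\partial D$. By Proposition~\ref{prb3}, $D$ would contain $C$ or $C-he_N$ for some summit $C$ of $w$. This contradicts (2), since $\zeta=0$ on $C\cap(C-he_N)$.

We can therefore join $(0,\sigma_i)$ to a point $(x_i',\tau_i)\in\partial\Omega_h$ by a path in $\bar\Omega_h$ along which $(-1)^{i+1}\zeta>0$. At the endpoint, $|x_i'|=\min\{g(\tau_i),g(\tau_i+h)\}$. If $\zeta>0$ there, then $w(x_i',\tau_i+h)>0$, so that $|x_i'|<g(\tau_i+h)$ and $\gamma(\tau_i)>0$. Similarly, $\gamma(\tau_i)<0$ if $\zeta<0$ there. Thus $(-1)^{i+1}\gamma(\tau_i)>0$.

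The map $x\mapsto(|x'|,x_N)$ sends these paths into the closed Jordan domain
$$
\left\{(\varrho,s)\,:\,0\le s\le\ell-h\,,\ 0\le\varrho\le\min\{g(s),g(s+h)\}\right\}\,.
$$
As $\zeta$ depends only on $(|x'|,x_N)$, the images of two consecutive paths are disjoint. Their endpoints thus cannot be interlaced on the boundary of this domain, and $\sigma_i<\sigma_{i+1}$ implies $\tau_i<\tau_{i+1}$. Hence $\gamma$ changes sign at least $2j-1$ times, and $j\le n$ by (3).
\end{proof}

\subsection{Domains with many summits}

\begin{proof}[Proof of Theorem~\ref{tha3}~(ii) and (iii)]
The domain $G:=\{x\in B(0,3)\,:\,x_1<|x_N|\}$ has an exterior cone at each boundary point, and $0\in\partial G$. Let $w_G^*$ be its maximal steady state and $\omega_G$ the corresponding function \eqref{a6}. We set
$$
a_i:=1-2^{-i}\,,\qquad\hat a_i:=\frac{a_{i-1}+a_i}2\,,\qquad r_i:=2^{-i-4}\,,
$$
and choose $\delta_i\in(0,r_{i+1})$ such that $\omega_G(2\delta_i)<\kappa r_{i+1}^\alpha$.

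Let $n$ be a positive integer or $\infty$, and let $\ell:=a_n$, with $a_\infty:=1$. We take $g\in C([0,\ell])\cap C^\infty((0,\ell))$ vanishing at $0$ and $\ell$, strictly monotone between consecutive points of the sequence $a_0<\hat a_1<a_1<\dots$, and such that
$$
g(\hat a_i)=4r_i\quad(1\le i\le n)\,,\qquad g(a_i)=\delta_i\quad(1\le i<n)\,.
$$
Since $\hat a_i-a_{i-1}=a_i-\hat a_i=8r_i$, we can require $|g'|\le1$, except on $(0,\hat a_1-r_1)$ and, if $n<\infty$, on $(\hat a_n+r_n,\ell)$. On these two intervals we choose $g$ so that the domain $\Omega$ given by \eqref{a7} has a smooth boundary at the corresponding end. Then $\partial\Omega$ is smooth, except at the point $e_N$ when $n=\infty$. There is an exterior half-space at that point, so that $\Omega$ is regular in all cases.

Since $B(\hat a_ie_N,r_i)\subset\Omega$, the function $\beta_{\hat a_ie_N,r_i}$ belongs to $\cU$, and
\begin{equation}\label{e1}
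w^*(\hat a_ie_N)\ge\kappa r_i^\alpha\,.
\end{equation}
Next, let $1\le i<n$ and $y_i:=\delta_ie_1+a_ie_N$. We have $g(s)\le\delta_i+|s-a_i|$ for all $s\in[0,\ell]$, whence $\Omega\subset y_i+G$. Thus $w^*(\cdot+y_i)$ is a nonnegative subsolution in $G$ vanishing on $\partial G$, and it lies below $w_G^*$. The section $\bar\Omega\cap\{x_N=a_i\}$ is contained in $\bar B(y_i,2\delta_i)$, so that
\begin{equation}\label{e2}
w^*\le\omega_G(2\delta_i)<\kappa r_{i+1}^\alpha<\kappa r_i^\alpha\quad\mbox{on }\;\{x_N=a_i\}\,.
\end{equation}
By \eqref{e1}, \eqref{e2}, and Lemma~\ref{lec2}~(i), each set $\Omega\cap\{a_{i-1}<x_N<a_i\}$ contains a summit of $w^*$. Therefore $k(\Omega)\ge n$, which proves (iii). If $n<\infty$, then $\Omega$ has $n$ bulges and $k(\Omega)=n$ by (i).
\end{proof}

\end{document}
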